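\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\diag}{\operatorname{diag}}

\title{Painlev\'e property of separable\\ quantum superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum superintegrable systems which separate in Cartesian coordinates are classified, with no restriction on the order of the additional integral. Their potentials are shown to have the Painlev\'e property, as conjectured by Marquette and Winternitz.
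\end{abstract}

\section{Introduction}

This article deals with the Schr\"odinger operators
\begin{equation}\label{H}
H=H_1+H_2,\qquad H_1=-\hbar^2\partial_x^2+V_1(x),\qquad H_2=-\hbar^2\partial_y^2+V_2(y),
\end{equation}
which admit, besides the separating integral $X=H_1-H_2$, a differential operator $Y$ such that $[H,Y]=0$ and $[X,Y]\neq0$. Our aim is to describe these superintegrable systems for all orders of $Y$ at once, and to determine the singularities of their potentials in the complex domain.

The question arose from Gravel's classification at order three \cite{Gra}, where Painlev\'e transcendents appear as potentials. Further transcendents were met at order four \cite{MSW1} and at order five \cite{AW}. These potentials are called \emph{exotic}: they are constrained by nonlinear differential equations only. Marquette and Winternitz \cite{MW} conjectured that these equations have the Painlev\'e property whatever the order of $Y$. The most advanced result known to us is due to Escobar-Ruiz, Linares and Winternitz \cite{ELW}. They constructed two infinite families of examples, checked that these pass the Painlev\'e test up to order ten, and restated the conjecture for the potentials themselves.

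We prove the conjecture. For any order of $Y$, each of $V_1,V_2$ solves one of two explicit types of differential systems. Every local solution of these systems continues meromorphically along all paths of the complex plane, except that at most one point, read off from the coefficients of the system, has to be avoided. All poles are double. The result holds in any dimension.

Our first step resembles the method applied by Duval and Valent \cite{DV}, after Carter \cite{Car}, to quadratic Killing tensors. One orders the observables symmetrically, writes their commutator as the Poisson bracket plus an explicit quantum correction, and evaluates this correction in separating coordinates. We do so for integrals of arbitrary degree, whose determining equations were also studied in \cite{PW}. The correction no longer vanishes, but it respects the separation of variables, and this forces $Y$ to be a \emph{finite} sum of products of operators in $x$ and in $y$.

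One is then left with the relations $[H_1,K]=f(H_1)$ and $[H_1,K]=\alpha K$ in one variable. These have a long history as string equations \cite{Moo} and dressing chains \cite{VS}. Marquette, Sajedi and Winternitz \cite{MSW2} used them, with $\deg f\leq1$, to construct superintegrable systems; we show that, with $f$ arbitrary, there are no others. Our continuation argument is modelled on the theory of isomonodromic deformations \cite{Miw,Mal,FIKN}, which already gives the Painlev\'e property of many special cases, and it borrows from \cite{SW,KS} the description of an operator by a space of formal series. It is given in full, since the systems to be covered may be resonant, ramified, or have repeated leading exponents.

Section \ref{Classif} contains the computation of the quantum correction and the resulting classification. In Section \ref{Cont} we establish a continuation theorem for all pairs of ordinary differential operators satisfying $[P,Q]=\varphi(P)$ with $\varphi\neq0$, and we apply it to both types of potentials. The last section discusses what remains open, in particular in polar coordinates.

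\section{Separable superintegrable systems}\label{Classif}

\subsection{Killing tensors and quantum corrections}

Let $D\subset\bbC$ be a disc with coordinate $x$, and $D'$ a polydisc of any dimension. Denote by $\cD$ and $\cD'$ the rings of differential operators with holomorphic coefficients on $D$ and $D'$. We consider
\begin{equation}\label{Hgen}
H=H_1+H',\qquad H_1=-\hbar^2\partial_x^2+V(x)\in\cD,\qquad H'\in\cD',
\end{equation}
where $\hbar\neq0$ is fixed and $H'$ is arbitrary. An \emph{integral} is a differential operator $Y$, with holomorphic coefficients on $D\times D'$, such that $[H,Y]=0$. Real-analytic systems are covered by complexification.

We represent $Y$ by its Weyl symbol in the variable $x$ alone,
$$
Y(x,\xi)=\sum_{l=0}^pY_l(x)\,\xi^l,\qquad Y_l(x)\in\cD'.
$$
Here $Y_l(x)\xi^l$ stands for the symmetrized product of $Y_l(x)$ and of $l$ factors $-i\hbar\partial_x$. By Moyal's formula the symbol of $(i/\hbar)[H_1,Y]$ is $\{H_1,Y\}+\cA(Y)$, where
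\begin{equation}\label{corr}
\{H_1,Y\}=2\xi\,\partial_xY-V'\partial_\xi Y,\qquad
\cA(Y)=-\sum_{s\geq1}\frac{(-\hbar^2/4)^s}{(2s+1)!}\,V^{(2s+1)}\,\partial_\xi^{2s+1}Y.
\end{equation}
The quantum correction $\cA(Y)$ vanishes for quadratic observables, in agreement with \cite{DV}. In general it lowers the degree in $\xi$, and its coefficients depend on $x$ only. The coefficient of $\xi^{l+1}$ in the equation $[H,Y]=0$ therefore reads
\begin{equation}\label{rec}
2\,\partial_xY_l=-\frac{i}{\hbar}[H',Y_{l+1}]
+\sum_{s\geq0}\Big(-\frac{\hbar^2}{4}\Big)^s\binom{l+2s+2}{2s+1}V^{(2s+1)}\,Y_{l+2s+2},
\end{equation}
with $Y_l=0$ for $l>p$. This leads to the following statement, in which tensor products are algebraic.

\begin{pro}\label{ProRank}
Every integral belongs to $\cD\otimes\cD'$. If $Y=\sum_{s=1}^rA_s\otimes B_s$ with $r$ minimal, there is a constant $r\times r$ matrix $M$ such that
\begin{equation}\label{M}
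[H_1,A_s]=\sum_tM_{ts}A_t,\qquad [H',B_t]=-\sum_sM_{ts}B_s.
\end{equation}
Moreover, $[H_1,Y]\neq0$ if and only if $M\neq0$.
\end{pro}

\begin{proof}
The space $\cO(D)\otimes\cD'$ is stable under multiplication by functions of $x$, under the commutator with $H'$, and under integration in $x$. A constant of integration is an element of $\cD'$. Descending induction on $l$ in (\ref{rec}) thus gives $Y_l\in\cO(D)\otimes\cD'$ for all $l$, whence $Y\in\cD\otimes\cD'$.

If $r$ is minimal, the $A_s$ are linearly independent, and so are the $B_s$. The equation $[H,Y]=0$ becomes
$$
\sum_s[H_1,A_s]\otimes B_s=-\sum_sA_s\otimes[H',B_s].
$$
Applying to the second factor linear forms dual to the $B_s$, we obtain the first relation in (\ref{M}). Substituting it back, we obtain the second. Finally, $[H_1,Y]=\sum M_{ts}A_t\otimes B_s$.
\end{proof}

\subsection{String and ladder operators}

\begin{defi}
A \emph{string operator} of $H_1$ is an operator $K\in\cD$ such that $[H_1,K]=f(H_1)$ for some nonzero polynomial $f$. A \emph{ladder operator} of step $\alpha\neq0$ is a nonzero $K\in\cD$ such that $[H_1,K]=\alpha K$.
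\end{defi}

\begin{pro}\label{ProDich}
If (\ref{Hgen}) has an integral $Y$ with $[H_1,Y]\neq0$, then $H_1$ has a ladder operator or a string operator. The first case occurs if $M$ has a nonzero eigenvalue, which is then a step, and the second if $M$ is nilpotent.
\end{pro}

\begin{proof}
An eigenvector of $M$ with eigenvalue $\alpha\neq0$ gives a ladder operator by (\ref{M}). If $M$ is nilpotent and nonzero, there is $A\in\cD$ such that $C=[H_1,A]$ is nonzero and commutes with $H_1$.

The operator $C$ acts on the two-dimensional space $\ker(H_1-E)$. In the basis given by Cauchy data at a fixed point, its matrix is polynomial in $E$. Let $t(E)$ and $\Delta(E)$ be the trace and the determinant of this matrix. The operator $C^2-t(H_1)C+\Delta(H_1)$ annihilates all the spaces $\ker(H_1-E)$, so it is zero. If $\Delta=0$, then $C=t(H_1)$ because $\cD$ has no zero divisors, and $K=A$ is a string operator. If $\Delta\neq0$, the operator $K=A\,(t(H_1)-C)$ satisfies $[H_1,K]=\Delta(H_1)$.
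\end{proof}

In the plane we obtain a complete classification.

\begin{thm}\label{ThmClass}
The Hamiltonian (\ref{H}) has an integral $Y$ with $[X,Y]\neq0$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] both $H_1$ and $H_2$ have string operators;
\item[(ii)] both $H_1$ and $H_2$ have ladder operators, of the same step.
\end{enumerate}
\end{thm}

\begin{proof}
For an integral, $[X,Y]=2[H_1,Y]=-2[H_2,Y]$. By (\ref{M}) the matrices attached to $H_1$ and $H_2$ are opposite transposes of each other. Also, the formal transpose $K^t$ of a ladder operator of step $\alpha$ is a ladder operator of step $-\alpha$. Necessity now follows from Proposition \ref{ProDich}, applied to each variable.

Conversely, take $Y=K_1f_2(H_2)-f_1(H_1)K_2$ in case (i), and $Y=K_1K_2^t$ in case (ii). These commute with $H$, while $[H_1,Y]$ equals $f_1(H_1)f_2(H_2)$ and $\alpha Y$ respectively.
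\end{proof}

\begin{rmk}\label{RmkIndep}
No superintegrable system is lost by requiring $[X,Y]\neq0$. If $[X,Y]=0$, then $M=0$, and $Y$ acts on $\ker(H_1-E_1)\otimes\ker(H_2-E_2)$ by a $4\times4$ matrix which is polynomial in $E_1,E_2$. By the Cayley--Hamilton theorem, $Y$ is then algebraically dependent on $H_1$ and $H_2$.
\end{rmk}

\subsection{An example}\label{Example}

Let $\beta(x,E)=\sum_j\beta_j(x)E^j$ be a polynomial in $E$, and put $K=\sum_j(\beta_j\partial_x-\frac12\beta_j')H_1^j$. Evaluating on $\ker(H_1-E)$, one finds that $[H_1,K]=f(H_1)$ amounts to
$$
\frac{\hbar^2}{2}\,\partial_x^3\beta-2(V-E)\,\partial_x\beta-V'\beta=f(E).
$$
For $\beta=E+\frac12V$ the polynomial $f$ is a constant, and one integration gives
$$
\hbar^2V''=3V^2+4fx+c.
$$
This is the first Painlev\'e equation, found in this context in \cite{Gra}. If the quantum correction is dropped, $V$ becomes a square root whose branch point moves with the constant of integration $c$. The Painlev\'e property is thus an effect of the correction (\ref{corr}), and it fails for the classical systems.

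\subsection{The determining equations}\label{Determining}

Dividing $H$ by $\hbar^2$, we assume from now on that $\hbar=1$, and we write $\partial=\partial_x$. If $K$ has order $p$ and leading coefficient $b(x)$, the coefficient of $\partial^{p+1}$ in $[H_1,K]$ is $-2b'$.

For a string operator, $f(H_1)$ has even order and a constant leading coefficient. Hence $b'$ is constant, and $b'=0$ if $p$ is even. After subtracting from $K$ a polynomial in $H_1$, we arrive at
\begin{equation}\label{string}
[H_1,K]=f(H_1),\qquad K=b(x)\,\partial^{2m+1}+\cdots,\qquad b''=0,\quad b\not\equiv0.
\end{equation}
Here $\deg f=m+1$ if $b'\neq0$, and $\deg f\leq m$ if $b'=0$.

For a ladder operator of order $N$, the coefficient $b$ is constant, and we scale it to $1$. Then $N\geq1$, and comparing the terms in $\partial^N$ gives
\begin{equation}\label{ladder}
[H_1,K]=\alpha K,\qquad K=\partial^N-\frac{\alpha}{2}(x-x_*)\,\partial^{N-1}+\cdots
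\end{equation}
for some $x_*\in\bbC$.

Once $(m,b,f)$, respectively $(N,\alpha,x_*)$, are fixed, (\ref{string}) and (\ref{ladder}) are polynomial systems of ordinary differential equations for $V$ and the remaining coefficients of $K$. By Theorem \ref{ThmClass}, their solutions are exactly the potentials which occur in superintegrable systems (\ref{H}).

\begin{defi}
A system of ordinary differential equations has the \emph{Painlev\'e property} if there is a finite set, depending on the system only, such that every local holomorphic solution continues meromorphically along every path in $\bbC$ avoiding this set.
\end{defi}

\section{A continuation scheme for the potentials}\label{Cont}

Both systems of Section \ref{Determining} will be brought to the form
\begin{equation}\label{PQ}
[P,Q]=\varphi(P),\qquad P=\partial^N+u_2\partial^{N-2}+\cdots+u_N,\qquad Q\in\cD,
\end{equation}
where $N\geq1$ and $\varphi$ is a nonzero polynomial. We first study (\ref{PQ}) in general. Two classical results will be used.

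\begin{enumerate}
\item[(A)] \emph{Asymptotic existence} \cite{RS,BBRS}. Suppose that a linear differential system, meromorphic at $k=\infty$, has a formal fundamental matrix $\widehat F(k)\,k^\rho\diag(e^{p_j(k)})$, where $\widehat F$ is invertible over $\bbC((k^{-1}))$ and the $p_j$ are polynomials of degree at most $d$, with $d\geq1$. Then, on any closed sector of opening less than $\pi/d$ and for large $|k|$, there is a holomorphic matrix $F$, with asymptotic expansion $\widehat F$, such that $F\,k^\rho\diag(e^{p_j})$ is a fundamental matrix.
\item[(B)] \emph{Analytic Fredholm theorem} \cite{Ste}. Let $\cK_x$ be a holomorphic family of compact operators on a Banach space, with $x$ in a connected open set $\Omega\subset\bbC$. If $1-\cK_x$ is invertible at one point, then $(1-\cK_x)^{-1}$ is meromorphic on $\Omega$.
\end{enumerate}

\subsection{The wave function}

Put $z=k^N$. The equation $P\psi=z\psi$ has a formal solution
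$$
\psi=e^{kx}w,\qquad w=1+\sum_{j\geq1}w_j(x)k^{-j},\qquad w_j\in\cO(D),
$$
since it expresses $Nw_j'$ in terms of $w_1,\ldots,w_{j-1}$. The same recursion shows that any solution in $e^{kx}\cO(D)((k^{-1}))$ is of the form $c(k)\psi$, with $c\in\bbC((k^{-1}))$.

The operator $P-z$ maps both $Q\psi$ and $\varphi(z)\partial_z\psi$ to $\varphi(z)\psi$. Hence $Q\psi-\varphi(z)\partial_z\psi=c(k)\psi$ for some $c$. Write
$$
\frac{Nk^{N-1}c(k)}{\varphi(k^N)}=\theta'(k)+\frac{\rho}{k}+r(k),
$$
where $\theta$ is a polynomial with $\theta(0)=0$, and $r=O(k^{-2})$. We multiply $\psi$ by the series $\exp\int r\,dk=1+O(k^{-1})$, which removes $r$. Then
\begin{equation}\label{Lax}
P\Psi=z\Psi,\qquad Q\Psi=\varphi(z)\,\partial_z\Psi,\qquad
\Psi=k^\rho e^{q}\,w,\qquad q(x,k)=kx+\theta(k).
\end{equation}
In particular,
\begin{equation}\label{dq}
\partial_kq=\text{polynomial part in $k$ of }\ \frac{Nk^{N-1}}{\varphi(k^N)}\,\frac{Q\psi}{\psi}.
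\end{equation}
Since $e^{-kx}\partial^i\psi=k^i+O(k^{i-1})$, the relations (\ref{Lax}) express the coefficients of $P$ and $Q$ as polynomials in $x$, the $w_j$ and their derivatives. It is therefore enough to continue the $w_j$.

Let $\omega=e^{2\pi i/N}$, $k_j=\omega^jk$ for $0\leq j<N$, and $x_0=-\theta'(0)$. We call a pair of distinct indices $(i,j)$ \emph{rigid} if $\theta(k_i)-\theta(k_j)$ has degree at least two. For such a pair, the leading term of $q(x,k_i)-q(x,k_j)$ does not depend on $x$. For any other pair,
\begin{equation}\label{nonrigid}
q(x,k_i)-q(x,k_j)=(x-x_0)(\omega^i-\omega^j)\,k.
\end{equation}
Finally, we introduce the constants
$$
d=\max(1,\deg\theta),\qquad L=4d+1,\qquad h=\frac{2\pi}{NL},\qquad \delta=\frac{h}{10dN^2}.
$$

\subsection{The sectorial solutions}\label{Sectors}

Fix a point $a\in D$. If all pairs are rigid, let $\Omega=\bbC$. Otherwise assume $a\neq x_0$, and let
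\begin{equation}\label{Omega}
\Omega=\Big\{x\neq x_0:\ \Big|\arg\frac{x-x_0}{a-x_0}\Big|<\delta\Big\}.
\end{equation}

Consider the series $g_i(k)=e^{-ka}\,\partial^i\psi(a,k)=k^i+O(k^{i-1})$, for $0\leq i<N$, and the matrices
$$
\widehat F=\big(g_i(k_j)\big),\qquad U=\big(k_j^{\,i}\big),\qquad \Lambda(x)=\diag\big(e^{q(x,k_j)}\big),
$$
where $i$ is the row index. Expanding the $g_i$ in the basis $1,k,\ldots,k^{N-1}$, we get $\widehat F=G(z)U$, where $G$ has entries in $\bbC[[z^{-1}]]$ and $G(\infty)$ is lower unitriangular.

On solutions of $P\Psi=z\Psi$, each operator $\partial^iQ$ acts as a combination of $1,\partial,\ldots,\partial^{N-1}$ with coefficients polynomial in $z$. By (\ref{Lax}), $\widehat F\,k^\rho\Lambda(a)$ is thus a formal fundamental matrix of a system
\begin{equation}\label{ODE}
\varphi(z)\,\frac{dZ}{dz}=B(z)Z,
\end{equation}
where $B$ is a polynomial matrix.

For $i\neq j$ the polynomial $q(a,k_i)-q(a,k_j)$ has degree between $1$ and $d$. Call a direction of the $k$-plane \emph{critical} if the real part of the leading term of one of these polynomials vanishes on it. There are at most $2dN^2$ critical directions. As $8dN^2\delta<h$, we can choose $\phi_0$ so that all the directions $\phi_\nu=\phi_0+\nu h$ lie at a distance greater than $2\delta$ from the critical ones.

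The sector $\phi_\nu-\delta\leq\arg k\leq\phi_{\nu+1}+\delta$ has opening less than $\pi/d$. By (A), it carries a matrix $F_\nu\sim\widehat F$ such that $F_\nu k^\rho\Lambda(a)$ solves (\ref{ODE}). We choose $F_0,\ldots,F_{L-1}$, and define the others by $F_{\nu+L}(\omega k)=F_\nu(k)\Pi$. Here $\Pi$ is the permutation matrix such that $\widehat F(\omega k)=\widehat F(k)\Pi$ and $U(\omega k)=U(k)\Pi$. The matrices
\begin{equation}\label{Tnu}
T_\nu=F_\nu\,\diag\big(e^{-(x-a)k_j}\big)\,U^{-1}
\end{equation}
then satisfy $T_{\nu+L}(\omega k)=T_\nu(k)$. They may thus be regarded as functions of $z$, on $L$ sectors covering a region $|z|\geq R$. They are invertible and entire in $x$, and $T_\nu\sim G$ for $x=a$.

\begin{lem}\label{LemJump}
On the overlap $|\arg k-\phi_\nu|\leq\delta$ one has $T_\nu=T_{\nu-1}(1+J_\nu)$, where $J_\nu$ is nilpotent for every $x\in\bbC$. For $x\in\Omega$, the matrix $J_\nu$ decays faster than any power of $z$, locally uniformly in $x$.
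\end{lem}

\begin{proof}
Two fundamental matrices of (\ref{ODE}) differ by a constant factor. Hence $F_{\nu-1}^{-1}F_\nu=\Lambda(a)S\Lambda(a)^{-1}$ with $S$ constant, and
$$
J_\nu=U\Lambda(x)\,(S-1)\,\Lambda(x)^{-1}U^{-1}.
$$
The overlap contains no critical direction, so the real parts of the $q(a,k_j)$ are totally ordered there for large $|k|$. Since $F_{\nu-1}^{-1}F_\nu\to1$, the entry $(S-1)_{ij}$ vanishes unless $\operatorname{Re}\big(q(a,k_i)-q(a,k_j)\big)\to-\infty$. So $S-1$ is strictly triangular for this order, and $J_\nu$ is nilpotent.

Now let $x\in\Omega$. For a rigid pair, the leading term of $q(x,k_i)-q(x,k_j)$ is the same as at $x=a$. For the other pairs, the argument of (\ref{nonrigid}) differs by less than $2\delta$ from its value at $x=a$, $\arg k=\phi_\nu$. In both cases the real part of the leading term keeps its sign on the overlap, and the nonzero entries of $\Lambda(x)(S-1)\Lambda(x)^{-1}$ decay exponentially in $|k|$.
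\end{proof}

\subsection{The continuation theorem}

We glue the $T_\nu$ into one smooth matrix $T(z,x)$. Outside the overlaps, put $T=T_\nu$. On an overlap, put
$$
T=T_{\nu-1}(1+\chi J_\nu),
$$
where $\chi$ is a smooth function of $\arg k-\phi_\nu$, equal to $0$ near $-\delta$ and to $1$ near $\delta$. This matrix is invertible because $J_\nu$ is nilpotent.

Next we extend $T$ to all $z\in\bbC$, without changing it for $|z|\geq3R$. On $2R\leq|z|\leq3R$ we replace $x$ by $a+\tau(|z|)(x-a)$, where $\tau$ is smooth, equal to $0$ near $2R$ and to $1$ near $3R$. For $R$ large, $T(z,a)$ is close to the invertible matrix $G(\infty)$. So on $R\leq|z|\leq2R$ we may interpolate smoothly between $G(\infty)$ and $T(z,a)$, and on $|z|\leq R$ we put $T=G(\infty)$.

The result is smooth and invertible on $\bbC$, and entire in $x$. By Lemma \ref{LemJump}, for $x\in\Omega$ the matrix
$$
\Gamma=T^{-1}\partial_{\bar z}T
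$$
decays faster than any power of $z$, locally uniformly in $x$.

\begin{pro}\label{ProLocal}
The germs at $a$ of the $w_j$ extend meromorphically to $\Omega$. Their poles lie in a common discrete set, and at each point the orders of these poles are bounded independently of $j$.
\end{pro}

\begin{proof}
On the Banach space of continuous row vectors $\mu:\bbC\cup\{\infty\}\to\bbC^N$, define
$$
(\cK_x\mu)(z)=\frac1\pi\int_\bbC\frac{\mu(\zeta)\,\Gamma(\zeta,x)}{z-\zeta}\,d^2\zeta,\qquad x\in\Omega.
$$
The image of the unit ball is equicontinuous and uniformly $O(|z|^{-1})$, so $\cK_x$ is compact. It depends holomorphically on $x$. If $\mu-\cK_x\mu$ is constant, then $\partial_{\bar z}\mu=\mu\Gamma$, which means that $\mu T^{-1}$ is entire in $z$.

Suppose that $\mu=\cK_a\mu$. Then $\mu T^{-1}$ is entire and tends to zero at infinity, because $T(z,a)\to G(\infty)$. Hence $\mu=0$, and $1-\cK_a$ is invertible. By (B), the vector
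$$
\mu=(1-\cK_x)^{-1}e,\qquad e=(1,0,\ldots,0),
$$
is meromorphic on $\Omega$ and holomorphic near $a$. Expanding the Cauchy kernel, we obtain the asymptotic expansion
$$
\mu\sim\widehat\mu=e+\sum_{n\geq1}\mu_n(x)z^{-n},\qquad
\mu_n=\frac1\pi\int_\bbC\zeta^{n-1}\mu\,\Gamma\,d^2\zeta.
$$
It is uniform for $x$ near $a$, so it may be differentiated in $x$. The $\mu_n$ are meromorphic on $\Omega$, and their poles are no worse than those of $\mu$. Put
$$
\widetilde w(x,k)=\widehat\mu\cdot(1,k,\ldots,k^{N-1})^t=1+O(k^{-1}).
$$
It remains to prove that $\widetilde w=w$ near $a$.

Let $W=\sum_{i<N}\bbC[z]\,g_i\subset\bbC((k^{-1}))$. The series $z^lg_i$ have the distinct leading terms $k^{lN+i}$, so $W$ contains no nonzero series which is $O(k^{-1})$. Reducing $\partial^n$ by means of $P\psi=z\psi$, we see that
\begin{equation}\label{inW}
\partial^n\big(e^{(x-a)k}w\big)\big|_{x=a}\in W\qquad\text{for all }n\geq0.
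\end{equation}

The same holds for $\widetilde w$. Indeed, let $\Phi=\mu T^{-1}$. By (\ref{Tnu}) and Lemma \ref{LemJump}, the $x$-derivatives of $T^{-1}$ at $x=a$ grow at most polynomially in $z$. The entire functions $\partial_x^n\Phi(z,a)$ are therefore polynomials. Along a ray outside the overlaps we have, for large $|z|$,
$$
\Phi F_\nu=\mu\,U\diag\big(e^{(x-a)k_j}\big).
$$
Differentiate $n$ times at $x=a$, and take the asymptotic expansion of the entry $j=0$. This gives
$$
\sum_i\partial_x^n\Phi_i(z,a)\,g_i(k)=\partial^n\big(e^{(x-a)k}\widetilde w\big)\big|_{x=a},
$$
which is (\ref{inW}) for $\widetilde w$.

Thus $\varepsilon=\widetilde w-w$ satisfies (\ref{inW}) and is $O(k^{-1})$. If its $x$-derivatives of order less than $n$ vanish at $a$, then $\partial^n\varepsilon(a,k)$ belongs to $W$, and so it vanishes too. By induction, every coefficient of $\varepsilon$ has zero Taylor series at $a$.
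\end{proof}

\begin{thm}\label{ThmPQ}
Let $P,Q$ satisfy (\ref{PQ}). The $w_j$, and the coefficients of $P$ and $Q$, continue meromorphically to the universal cover of $\bbC\setminus\{x_0\}$. If all pairs are rigid, they continue meromorphically to $\bbC$. At each point, the orders of the poles of the $w_j$ are bounded independently of $j$.
\end{thm}

\begin{proof}
If all pairs are rigid, this is Proposition \ref{ProLocal}. Otherwise that proposition gives a continuation to the sector (\ref{Omega}). The identities (\ref{PQ}) and (\ref{Lax}) persist under continuation, with the same $\theta$, hence with the same $x_0$ and $\delta$.

We may therefore start again from any point $a'\in\Omega$ outside the discrete set of poles. Choose it with $\delta/2<\arg\frac{a'-x_0}{a-x_0}<\delta$. The two sectors have a connected intersection containing $a'$, so the two continuations agree on it. Each step gains an angle greater than $\delta/2$. Repeating this in both senses of rotation, we exhaust the universal cover.
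\end{proof}

\subsection{The string potentials}

For the system (\ref{string}), take $P=-H_1$, $Q=K$ and $\varphi(z)=-f(-z)$, so that $N=2$. We have $Q\psi/\psi=b(x)k^{2m+1}+\cdots$. By (\ref{dq}), the leading term of $\partial_kq$ is a nonzero constant multiple of
$$
b(x)\,k^{2m+2-2\deg f}.
$$
If $b'=0$, then $\deg f\leq m$, so $\theta$ has odd degree at least three, and the pair of indices $(0,1)$ is rigid. If $b'\neq0$, then $\deg f=m+1$, so $\partial_kq=x-x_0$ is proportional to $b(x)$. Theorem \ref{ThmPQ} now gives the following result.

\begin{pro}\label{ProString}
The system (\ref{string}) has the Painlev\'e property. If $b$ is constant, all its solutions are meromorphic on $\bbC$. Otherwise the only point to be avoided is the zero of $b$.
\end{pro}

\subsection{The ladder potentials}

For the system (\ref{ladder}), the roles of the two operators are exchanged. Put $\sigma=\alpha(x-x_*)^2/(4N)$ and
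$$
P=e^{-\sigma}Ke^{\sigma},\qquad Q=e^{-\sigma}H_1e^{\sigma}=-(\partial+\sigma')^2+V.
$$
Then $P$ has no term in $\partial^{N-1}$, and $[P,Q]=-\alpha P$. Since $Q\psi/\psi=-k^2-2\sigma'k+O(1)$, formula (\ref{dq}) yields
$$
q=\frac{N}{2\alpha}\,k^2+(x-x_*)\,k.
$$
Thus $x_0=x_*$, and a pair $(i,j)$ is rigid exactly when $\omega^{2i}\neq\omega^{2j}$. For odd $N$ this holds for every pair. As $\sigma$ is a polynomial, the coefficients of $K$ and $H_1$ continue together with those of $P$ and $Q$.

\begin{pro}\label{ProLadder}
The system (\ref{ladder}) has the Painlev\'e property. If $N$ is odd, all its solutions are meromorphic on $\bbC$. If $N$ is even, the only point to be avoided is $x_*$.
\end{pro}

\subsection{The Painlev\'e conjecture}

We restore $\hbar$ and state the main result.

\begin{thm}\label{Main}
Suppose that the Hamiltonian (\ref{Hgen}) has an integral $Y$, of any order, with $[H_1,Y]\neq0$. Then $V/\hbar^2$ solves one of the systems (\ref{string}), (\ref{ladder}), and these systems have the Painlev\'e property. The potential $V$ continues meromorphically either to $\bbC$, or to the universal cover of $\bbC\setminus\{x_0\}$, where $x_0$ is the zero of $b$ in (\ref{string}) or the point $x_*$ in (\ref{ladder}). At each pole $c$ of this continuation,
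$$
V(x)=\frac{\hbar^2\,n(n+1)}{(x-c)^2}+O\Big(\frac1{x-c}\Big)
$$
for some positive integer $n$.
\end{thm}

\begin{proof}
Everything but the last assertion follows from Propositions \ref{ProDich}, \ref{ProString} and \ref{ProLadder}. Take $\hbar=1$. Use the first equation (\ref{Lax}) in the string case, and the second in the ladder case. In both cases, $Vw-\partial^2w$ is a linear combination of $w$, $\partial w$ and $\partial_kw$, with coefficients polynomial in $x$ and $k$.

Let $n$ be the largest order of a pole of the $w_j$ at $c$. It is finite by Theorem \ref{ThmPQ}, and positive since $V$ has a pole at $c$. Choose $j$ for which this order is attained. The coefficient of $k^{-j}$ gives $Vw_j=w_j''+O((x-c)^{-n-1})$, and we divide by $w_j$.
\end{proof}

\begin{cor}[Conjecture of \cite{MW,ELW}]
If the Hamiltonian (\ref{H}) has an integral which is algebraically independent of $H$ and $X$, then both $V_1$ and $V_2$ satisfy the conclusions of Theorem \ref{Main}.
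\end{cor}

\begin{proof}
By Remark \ref{RmkIndep} this integral does not commute with $X$. Hence it commutes neither with $H_1$ nor with $H_2$, and Theorem \ref{Main} applies to each variable.
\end{proof}

\begin{rmk}
Since $H'$ is arbitrary, the theorem also covers $-\hbar^2\Delta+\sum_iV_i(x_i)$ in any dimension. It applies to every $V_i$ for which some integral fails to commute with $-\hbar^2\partial_i^2+V_i$. No distinction between exotic and standard potentials is needed.
\end{rmk}

\section{Discussion and outlook}

The quantum correction (\ref{corr}) has played two roles. Its separated form reduces the two-dimensional problem to the finite matrix $M$ of Proposition \ref{ProRank}. Its presence turns relations which produce branch points classically, as in Section \ref{Example}, into equations with the Painlev\'e property.

Theorem \ref{ThmClass} decides which potentials are superintegrable, but the integral built in its proof need not have the lowest possible order. We have not determined this order. Nor have we decided which of the systems (\ref{string}) and (\ref{ladder}) define new transcendents, or described the behaviour of their solutions at the exceptional point $x_0$.

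Exotic potentials also occur in polar coordinates, where the sixth Painlev\'e transcendent appears \cite{TW,EWY}. That case is not settled here. The recursion (\ref{rec}) has a radial analogue, but the factor $r^{-2}$ in front of the angular operator destroys the argument leading to (\ref{M}). We expect the system (\ref{ODE}) to be replaced there by a difference equation in $k$. It would be interesting to know whether the Painlev\'e property holds for every superintegrable St\"ackel system.

\end{document}
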